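\documentclass[12pt]{article}
\usepackage{amscd, amssymb, amsmath}
\newenvironment{proof}{\noindent{\bf Proof}:}{\vskip 5mm}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{piece}[proposition]{}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\numberwithin{equation}{proposition}
\newcommand{\sr}{\rightarrow}
\newcommand{\zz}{{\bf Z}}
\newcommand{\af}{{\bf A}^1}
\newcommand{\ab}{{\bf A}^1_B}
\newcommand{\OO}{{\cal O}}
\newcommand{\bdl}{\bar{\Delta}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ho}{Ho_{\bullet}}
\newcommand{\HoA}{Ho_{{\bf A}^1,\bullet}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the representability\\[2mm]
of motivic cohomology}\\
\vskip 4mm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 4mm
\tableofcontents

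\section{Introduction}

Voevodsky's lectures \cite{VD}, written up by Deligne, have as their main
theorem (Theorem 2.3.1 there) the formula
$$Hom_{\HoA}(U_+,K(F[p]))={\bf H}^p(U_{Nis},C_*(F))$$
for a presheaf with transfers $F$ over a perfect field. Its difficulty lies
in a result which the lectures only quote, the {\em strict invariance
theorem}: the Nisnevich cohomology of a homotopy invariant presheaf with
transfers is homotopy invariant. We give a short proof of the formula which
includes a new proof of strict invariance. It works over any field.

Section \ref{s2} states the two theorems and lists the general facts we use.
Section \ref{s3} contains the geometry. We write down one finite
correspondence, the divisor of
$$w^r(w-\mu)+t-\tau,$$
and one family of arcs, along which a point of a smooth scheme leaves a given
nowhere dense closed subset.

In Section \ref{s4} we deduce strict invariance by induction on the degree.
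The correspondence shows that a cohomology class on $\ab$ whose support is
finite over $B$ comes from $B$. We apply this twice to a class on
$Y\times\af$ which is zero on $Y\times\{0\}$. The first application makes the
class vanish over a dense open subset of $Y$. In the second, the given affine
line becomes part of the base, and the arcs in $Y$ supply a new line in which
the support is finite.

Section \ref{s5} passes from cohomology to the homotopy category. This step
is formal, and its ideas are those of \cite{VD} and \cite[\S2.3]{MV}. An
appendix, on which nothing else depends, recovers by standard methods the
description of $\af$-equivalences given in the second part of \cite{VD}.

Strict invariance over a perfect field is \cite[Theorem 5.6]{V}. The proof in
\cite{MVW} occupies Lectures 11 and 21--24. It goes through standard triples
and their relative Picard groups, injectivity on semilocal schemes, the
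comparison of Zariski and Nisnevich sheaves, the contraction $F_{-1}$ and its
compatibility with sheafification, purity for smooth divisors, and a
stratification by smooth subschemes, which needs the field to be perfect. The
versions for other transfers in \cite{GP}, \cite{DK} and \cite[\S5]{BE} have
the same plan. Of these steps we keep only a weak form of injectivity
(\ref{inj}), which follows at once from Section \ref{s3}. We need no
presentation lemma, and finite fields are not treated separately.

Over imperfect fields, Suslin \cite{Su} proved strict invariance with the
characteristic inverted; Garkusha \cite{Ga} has the framed analog. The
integral statement over any field is the subject of Druzhinin's preprint
\cite{Dr}, so that what is new here is the proof. That preprint is the closest
earlier work. Starting from the known excision and sheafification theorems,
it first treats supports which are finite over a henselian base; our
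\ref{finsupp} is a statement of this kind. It then deals with infinity by a
moving lemma for compactified framed correspondences over a one-dimensional
base. The elementary Lemma \ref{arc} takes the place of that construction.

Several other ideas are borrowed. The induction on the degree with the Leray
spectral sequence is Voevodsky's, and \ref{exc} is a variant of his excision
on relative curves (\cite[Lecture 21]{MVW}). Carrying a class from an \'etale
neighborhood to the affine line, with an auxiliary factor, is Gabber's method
as presented in \cite{CHK}. Lemma \ref{arc} combines Quillen's use of the
diagonal section in his proof of the Gersten conjecture with Nagata's
substitution for Noether normalization. Lemma \ref{finite} adapts the
classical argument for contracting components of a relative curve
(cf.\ \cite[6.7]{BLR}). The norm computation in \ref{h0} comes from the theory
of generalized Jacobians of Rosenlicht and Serre.

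\section{The representability theorem}\label{s2}

\subsection{Recollections}

Let $k$ be a field and $Sm/k$ the category of smooth separated $k$-schemes of
finite type. Sheaves and cohomology refer to the Nisnevich topology, and
$F_{Nis}$ is the sheaf associated to $F$. A {\em presheaf with transfers} is
an additive presheaf of abelian groups on the category of finite
correspondences. It is {\em homotopy invariant} if $F(X)\sr F(X\times\af)$ is
always bijective. We put $C_n(F)(X)=F(X\times\Delta^n)$, where
$\Delta^n\cong{\bf A}^n$ is the algebraic simplex; these form the complex
$C_*(F)$.

Inverting the local (that is, stalkwise) equivalences of pointed simplicial
sheaves gives the category $\Ho$. Presheaves give an equivalent category, and
we sheafify without mention where necessary. An object $X$ is {\em
$\af$-local} if $Hom_{\Ho}(-,X)$ inverts all projections
$Y\wedge\af_+\sr Y$. An {\em $\af$-equivalence} is a morphism inverted by
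$Hom_{\Ho}(-,X)$ for all such $X$. Inverting the $\af$-equivalences gives
$\HoA$. For a complex $C$, $K(C)$ is the simplicial abelian object which
corresponds under Dold--Kan to the truncation of $C$ in homological degrees
$\ge0$.

We use the following general facts. They hold over any field, and none has
homotopy invariance among its hypotheses.

\begin{piece}\label{nis}\rm
(\cite[\S3.1]{MV}) The stalks of a presheaf are its values on the
henselizations $Y^h_y$, and a covering of a henselian local scheme has a
section. An open subset $X-Z$ and an \'etale map $V\sr X$ which is an
isomorphism over $Z$ give a Mayer--Vietoris sequence. The cohomological
dimension of $X$ is at most $\dim X$, so that hypercohomology spectral
sequences converge.

Values on $Y^h_y$ (a function field if $y$ is generic), and on smooth schemes
over it, are defined as colimits over smooth models. Data of finite
presentation over $Y^h_y$ come from an affine Nisnevich neighborhood of $y$.
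\end{piece}

\begin{piece}\label{tr}\rm
(\cite[13.1, 13.4, 2.19]{MVW}) For any presheaf with transfers $F$, the
presheaves $H^n(-,F_{Nis})$, $n\ge0$, have transfers. The homology presheaves
of $C_*(F)$ have transfers and, by the prism decomposition of
$\Delta^n\times\af$, are homotopy invariant.
\end{piece}

\begin{piece}\label{model}\rm
(\cite{J}) Pointed simplicial (pre)sheaves form a cofibrantly generated
simplicial model category, with the monomorphisms as cofibrations and the
local equivalences as weak equivalences. Let $S(Y,X)$ be the mapping space.
For $X$ fibrant and $T$ a pointed simplicial set,
$[T,S(Y,X)]=Hom_{\Ho}(T\wedge Y,X)$. The functor $S(-,X)$ takes the diagonal
of a bisimplicial object to the $Tot$ of a fibrant cosimplicial space, and
$Tot$ preserves termwise weak equivalences between these (\cite[X.5]{BK}).
Complexes of abelian sheaves have $K$-injective resolutions (\cite{Se}).
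\end{piece}

\subsection{Statements}

\begin{theorem}\label{main}
Let $k$ be any field, $F$ a presheaf with transfers, $U$ in $Sm/k$ and
$p\ge0$. There is a natural bijection
$$Hom_{\HoA}(U_+,K(F[p]))={\bf H}^p(U_{Nis},C_*(F)).$$
\end{theorem}

The proof ends in Section \ref{end}. Its substance is the following result,
proved in Section \ref{s4}.

\begin{theorem}\label{strict}
Let $k$ be any field and $F$ a homotopy invariant presheaf with transfers.
Then $H^n(-,F_{Nis})$ is homotopy invariant for all $n\ge0$.
\end{theorem}

\section{Finite divisors in the affine line}\label{s3}

\subsection{Good neighborhoods}

Let $B$ be a smooth affine scheme, or a henselization of one. We write $t$ for
the coordinate of $\ab$ and for its pull-backs.

\begin{definition}
A monic divisor $Z\subset\ab$ is the zero scheme of a monic polynomial
$P\in\OO(B)[t]$. A neighborhood of $Z$ is an \'etale map $\pi:V\sr\ab$, with
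$V$ affine, such that $\pi^{-1}(Z)\sr Z$ is an isomorphism. We then regard $Z$
as a subscheme of $V$. The neighborhood is good if there is a finite
$B$-morphism $w:V\sr\ab$ which, as a function, vanishes on $Z$.
\end{definition}

\begin{piece}\label{shrink}\rm
Suppose that $\pi:V\sr\ab$ is affine and \'etale, with a section over $Z$. The
section is open and closed in $\pi^{-1}(Z)$. Inverting a function equal to $1$
on it and to $0$ on the rest of $\pi^{-1}(Z)$, we get a neighborhood of $Z$.
If $B$ is henselian local, $Z$ is a finite disjoint union of henselian local
schemes. In that case every covering of $\ab$ has a section over some
neighborhood of $Z$.
\end{piece}

\begin{lemma}\label{finite}
Every neighborhood $V$ of $Z$ has an open subset which is a good neighborhood
of $Z$.
\end{lemma}
\begin{proof}
Embed $V$ as an open subscheme in a projective $B$-scheme $\bar V$, and let
$\cal I$ be the ideal of $\bar V-V$. Being finite over $B$, $Z$ is closed in
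$\bar V$. The covering by $V$ and $\bar V-Z$ gives an exact sequence
$$\OO(V)\oplus{\cal I}(\bar V-Z)\sr\OO(V-Z)\sr H^1_{Zar}(\bar V,{\cal I}).$$
The last term is a noetherian $\OO(B)$-module. For some $m\ge1$ the image of
$P^{-m}$ is therefore a linear combination of the images of the $P^{-i}$,
$0<i<m$. This gives $h\in{\cal I}(\bar V-Z)$ and $g\in\OO(V)$ with
$$P^mh=g\ \mbox{ on }V-Z,\qquad g\equiv1\bmod P.$$
The maps $(1:h)$ on $\bar V-Z$ and $(P^m:g)$ on $V$ glue to a proper map
$\bar V\sr{\bf P}^1_B$. As $h$ vanishes outside $V$, the inverse image of
$\ab$ is $V[1/g]$, which contains $Z$. Thus $w=P^m/g:V[1/g]\sr\ab$ is proper
and affine, hence finite.
\end{proof}

\subsection{A correspondence from the plane}

Let $B$ be smooth and affine, and let $(V,\pi,w)$ be a good neighborhood of a
monic divisor $Z$. Let $T$ be a smooth $B$-scheme, and $\Phi$ a function on
the relative curve $T\times_BV$ whose zero scheme is finite over $T$. That
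scheme is then a relative Cartier divisor, so it is flat over $T$. Its cycle
$\dv\Phi$ is a finite correspondence from $T$ to $V$, and composing it with a
$B$-morphism $T'\sr T$ amounts to pulling back $\Phi$.

We take $T=\af\times\ab$, with coordinates $(\mu,\tau)$.

\begin{proposition}\label{corr}
For $r$ large,
$$c=\dv\big(w^r(w-\mu)+t-\tau\big)$$
is a finite correspondence from $\af\times\ab$ to $V$. Moreover:
\begin{enumerate}
\item $c$ restricts to a correspondence $c'$ from $\af\times(\ab-Z)$ to $V-Z$;
\item $c\circ(w,\pi)=Id_V+b$, where $b$ is a finite correspondence from $V$ to
$V-Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
As $\OO(V)$ is finite over $\OO(B)[w]$, there is a relation
$$t^m+e_1(w)t^{m-1}+\dots+e_m(w)=0$$
with polynomials $e_i$ over $\OO(B)$. Take $r\ge1$ with $r\ge\deg e_i$ for all
$i$. On the zero scheme of our function, $t=\tau-w^r(w-\mu)$. Substituting, we
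get an equation for $w$ over $\OO(B)[\mu,\tau]$ with leading term
$\pm w^{m(r+1)}$. This proves finiteness.

On $T\times_BZ$ the function is $t-\tau$, which can vanish only where
$P(\tau)=0$. This proves (1).

The composite $c\circ(w,\pi)$ is the divisor on $V\times_BV$ of
$$\Psi(x,x')=w(x')^r\big(w(x')-w(x)\big)+t(x')-t(x).$$
As $\Psi$ vanishes on the diagonal, $\dv\Psi=Id_V+b$ with $b$ effective. We
must see that $b$ does not meet $V\times_BZ$. A zero of $\Psi$ with $x'\in Z$
satisfies $t(x)=t(x')$, hence lies on the diagonal, because $\pi^{-1}(Z)=Z$.
Since $\pi$ is \'etale, $t(x')-t(x)$ is an equation of the diagonal near such a
point. So $w(x')-w(x)=\rho\cdot(t(x')-t(x))$ there, with $\rho$ regular, and
$$\Psi=\big(t(x')-t(x)\big)\big(1+\rho\,w(x')^r\big).$$
The second factor is a local equation of $b$, and equals $1$ at the point.
\end{proof}

\begin{cor}\label{exc}
Let $G$ be a homotopy invariant presheaf with transfers.
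\begin{enumerate}
\item The map $G(\ab-Z)\oplus G(V)\sr G(V-Z)$ is onto.
\item If $Z$ does not meet the section $t=1$, then $G(V)\sr G(V-Z)$ is
injective.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $s\in G(V-Z)$. By homotopy invariance, ${c'}^*s$ comes from some
$s'\in G(\ab-Z)$. Restricting \ref{corr}(2) to $V-Z$ gives
$\pi^*s'=s+(b^*s)|_{V-Z}$.

(2) Let $s\in G(V)$ vanish on $V-Z$. Then $c^*s$ comes from $G(B)$, and by
\ref{corr}(1) it vanishes on the section $(\mu,\tau)=(0,1)$. So $c^*s=0$, and
$s=(w,\pi)^*c^*s-b^*(s|_{V-Z})=0$.
\end{proof}

\subsection{Arcs}

\begin{lemma}\label{arc}
Let $Y$ be smooth, $Y^\circ$ a dense open subset and $y$ a point of $Y$. There
exist an affine Nisnevich neighborhood $\nu:B\sr Y$ of $y$, a monic divisor
$Z\subset\ab$, a good neighborhood $V$ of $Z$ and a morphism $\phi:V\sr Y$
such that
\begin{enumerate}
\item $Z$ contains the section $t=0$ and does not meet the section $t=1$;
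\item on the section $t=0$ of $Z\subset V$, $\phi$ is equal to $\nu$;
\item $\phi(V-Z)\subset Y^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $Y$ affine, with an \'etale map $e:Y\sr{\bf A}^d$. As
$Y-Y^\circ$ has dimension $<d$, some nonzero polynomial $g$ vanishes on
$e(Y-Y^\circ)$. Choose $m>\deg g$ and put
$$\gamma(t)=(t,t^m,\dots,t^{m^{d-1}}).$$
Evaluated at $e+\gamma(t)$, the monomials of $g$ become monic polynomials in
$t$ of pairwise distinct degrees. After scaling $g$, the polynomial
$Q=t\cdot g(e+\gamma(t))\in\OO(Y)[t]$ is therefore monic.

First let $B=Y^h_y$, and form the cartesian square
$$
\begin{CD}
V_0 @>\phi>> Y\\
@V\pi VV @VVeV\\
\ab @>{e\nu+\gamma(t)}>> {\bf A}^d.
\end{CD}
$$
The map $\pi$ is affine and \'etale, $\nu$ defines a section of it over $t=0$,
and $\phi$ sends the locus $Q\ne0$ into $Y^\circ$.

By Hensel's lemma $Q=PP'$, where $P$ is monic and reduces to a power of $t$
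over the closed point, and $P'(0)$ is a unit. Then $P(0)=0$ and $P(1)$ is a
unit, so $Z=\{P=0\}$ satisfies (1). The scheme $Z$ is henselian local, with
its closed point on $t=0$. Hence $P'$ is invertible on $Z$, and the section of
$\pi$ over $t=0$ extends to $Z$. Applying \ref{shrink} to $V_0[1/P']$, we get
a neighborhood satisfying (2) and (3).

These data come from an affine Nisnevich neighborhood of $y$. Finally we
shrink $V$ by \ref{finite}, which does not affect (1)--(3).
\end{proof}

\section{Homotopy invariance of cohomology}\label{s4}

In this section $F$ is a homotopy invariant presheaf with transfers.

\subsection{Degree zero}

\begin{lemma}\label{inj}
If $Y$ is smooth and $Y^\circ$ is open and dense, then
$F_{Nis}(Y)\sr F_{Nis}(Y^\circ)$ is injective.
\end{lemma}
\begin{proof}
Take a section in the kernel. Working locally, we may assume that it comes
from $s\in F(Y)$. As $F$ and $F_{Nis}$ agree at generic points, we may shrink
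$Y^\circ$ so that $s|_{Y^\circ}=0$. Apply \ref{arc} at any point $y$. Then
$\phi^*s$ vanishes on $V-Z$, hence on $V$ by \ref{exc}(2), hence $\nu^*s=0$.
So $s$ is locally zero.
\end{proof}

\begin{piece}\label{rec}\rm
Let $E$ be the function field of a smooth connected scheme, $C$ a smooth
affine curve over $E$ with regular completion $\bar C$, and $s\in F(C)$. A
zero-cycle $\xi$ on $C$ is a finite correspondence from $Spec(E)$, so it gives
an element $s(\xi)\in F(E)$. If a rational function $g$ on $\bar C$ takes the
value $1$ at all points of $\bar C-C$, then
$$s(\dv g)=0.$$
Indeed, we may assume $C$ connected and $g$ nonconstant. The transposed graph
of $g$ is then a finite correspondence from ${\bf P}^1_E-\{1\}\cong\af_E$ to
$C$, whose fibers at $0$ and $\infty$ are the zeros and the poles of $g$.
\end{piece}

\begin{proposition}\label{h0}
The sheaf $F_{Nis}$ is homotopy invariant.
\end{proposition}
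\begin{proof}
Let $s\in F_{Nis}(Y\times\af)$, with $Y$ connected, and let $a_1,a_2$ be the
coordinates of ${\bf A}^2$. It suffices to show that the two pull-backs
$s(a_1)$, $s(a_2)$ to $Y\times{\bf A}^2$ agree, for setting $a_2=0$ then shows
that $s$ comes from $Y$. By \ref{inj} this can be checked over the function
field $E$ of $Y\times{\bf A}^2$.

The section $s$ lifts to $F$ on a dense open subset of $Y\times\af$. Pulling
back to $\af_E$, we get a lifting $s'\in F(\af_E-Z)$, where $Z$ is finite and
reduced and contains neither $a_1$ nor $a_2$. By \ref{shrink}, $s$ also lifts
to $s''\in F(V)$ for a neighborhood $\pi:V\sr\af_E$ of $Z$. The two liftings
agree at the generic points of $V$. Removing finitely many closed points of
$V-Z$, we may assume that $\pi^*s'=s''$ on $V-Z$.

Put $f=(t-a_1)/(t-a_2)$. Choose a rational function $g$ on the regular
completion $\bar V$ with the value $1$ on $\bar V-V$ and the same values as
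$f$ on $Z$. Let $h$ be its norm along $\bar V\sr{\bf P}^1_E$. All points above
$\infty$ are in $\bar V-V$. So are all points above $z\in Z$ except one, which
is unramified and has the same residue field as $z$. Hence $h(\infty)=1$ and
$h(z)=f(z)$, so that $f/h$ is $1$ on $Z\cup\{\infty\}$. The divisor of $g$ lies
in $V-Z$. Applying \ref{rec} to $f/h$ and then to $g$, we get
$$s'(a_1)-s'(a_2)=s'(\dv f)=s'(\dv h)=s'(\pi_*\dv g)=s''(\dv g)=0.$$
\end{proof}

\subsection{Higher degrees}

Write $H^j(X)=H^j(X_{Nis},F_{Nis})$. We prove \ref{strict} by induction,
starting from \ref{h0}. Fix $n\ge1$, and assume that $H^j$ is homotopy
invariant for $j<n$.

\begin{lemma}\label{leray}
Let $B$ be smooth. A class in $H^n(\ab)$ which vanishes locally on $B$ comes
from $H^n(B)$.
\end{lemma}
\begin{proof}
Let $q:\ab\sr B$ be the projection. By assumption $q_*F_{Nis}=F_{Nis}$, and for
$0<j<n$ the sheaf $R^jq_*F_{Nis}$ is associated to $H^j$, hence is zero. The
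Leray spectral sequence gives the exact sequence
$$H^n(B)\sr H^n(\ab)\sr H^0(B,R^nq_*F_{Nis}).$$
\end{proof}

\begin{lemma}\label{finsupp}
Let $B$ be smooth and affine. A class $\beta\in H^n(\ab)$ which vanishes
outside a monic divisor $Z$ comes from $H^n(B)$.
\end{lemma}
\begin{proof}
By \ref{leray} it suffices to show that $\beta$ vanishes locally on $B$. As
$n\ge1$, it vanishes on a covering of $\ab$. By \ref{shrink} and \ref{finite},
after replacing $B$ by a Nisnevich neighborhood of any given point, it vanishes
on a good neighborhood $V$ of $Z$. It is then killed by the last map of the
Mayer--Vietoris sequence
\begin{multline*}
H^{n-1}(\ab-Z)\oplus H^{n-1}(V)\sr H^{n-1}(V-Z)\\
\sr H^n(\ab)\sr H^n(\ab-Z)\oplus H^n(V).
\end{multline*}
Now $H^{n-1}$ is homotopy invariant and has transfers (\ref{tr}). By
\ref{exc}(1) the first map is onto, so the last one is injective.
\end{proof}

\noindent{\bf Proof of \ref{strict}}:
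Two affine lines will occur, and we call the given one $L$. Let
$\alpha\in H^n(Y\times L)$ vanish on $Y\times\{0\}$. We have to show that
$\alpha=0$. By \ref{leray} it suffices to do so locally on $Y$, and we may
assume $Y$ affine and connected.

The class $\alpha$ vanishes at the generic point of $Y\times L$, hence outside
the zeros of a nonzero polynomial with coefficients in $\OO(Y)$. Let $Y^\circ$
be the open subset where the leading coefficient is invertible. By
\ref{finsupp}, $\alpha|_{Y^\circ\times L}$ comes from $Y^\circ$, and so is
zero.

Apply \ref{arc} to $Y^\circ$ and to any point $y$ of $Y$. The class
$(\phi\times Id_L)^*\alpha$ on $V\times L$ vanishes on $(V-Z)\times L$. By the
Mayer--Vietoris sequence of
$$
\begin{CD}
(V-Z)\times L @>>> V\times L\\
@VVV @VVV\\
(\ab-Z)\times L @>>> \af_{B\times L}
\end{CD}
$$
it is the pull-back of a class $\beta\in H^n(\af_{B\times L})$ which vanishes
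outside $Z\times L$. This is a monic divisor over the base $B\times L$. By
\ref{finsupp} again, $\beta$ comes from $B\times L$, and therefore
$$(\nu\times Id_L)^*\alpha=\beta|_{t=0}=\beta|_{t=1}=0.$$
So $\alpha$ vanishes over a Nisnevich neighborhood of $y$, as required.

\section{From cohomology to homotopy}\label{s5}

\subsection{Local objects and the singular construction}

Let $D$ be the derived category of abelian sheaves on $Sm/k$. For a pointed
simplicial sheaf $Y$, let $M(Y)$ be its complex of reduced normalized chains.
The functor $M$ is left adjoint to $K$. On stalks one sees that $M$ takes local
equivalences to quasi-isomorphisms, and that $K$ does the reverse. The unit and
counit therefore pass to the localized categories, and
$$Hom_{\Ho}(Y,K(C))=Hom_D(M(Y),C).$$
For $Y=U_+$ the right hand side is ${\bf H}^0(U_{Nis},C)$.

\begin{proposition}\label{local}
For any presheaf with transfers $F$, $K(C_*(F)[p])$ is $\af$-local.
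\end{proposition}
\begin{proof}
Put $C=C_*(F)[p]$. By \ref{tr}, Theorem \ref{strict} applies to the homology
presheaves of $C$. By the hypercohomology spectral sequence,
${\bf H}^*(U,C)={\bf H}^*(U\times\af,C)$ for all $U$. So if $I$ is a
$K$-injective resolution of $C$, the map $I\sr I(-\times\af)$ is a
quasi-isomorphism. Its target is $K$-injective too, since
$I\mapsto I(-\times\af)$ is right adjoint to the exact functor
$-\otimes\zz(\af)$. Hence
$$Hom_D(M(Y),C)=Hom_D(M(Y)\otimes\zz(\af),C),$$
and $M(Y)\otimes\zz(\af)=M(Y\wedge\af_+)$.
\end{proof}

For a pointed simplicial presheaf $A$, let $Sing(A)$ be the diagonal of
$n\mapsto C_n(A)=A(-\times\Delta^n)$.

\begin{lemma}\label{sing}
The map $A\sr Sing(A)$ is an $\af$-equivalence.
\end{lemma}
\begin{proof}
Let $X$ be fibrant and $\af$-local. For any $Y$, the map
$S(Y,X)\sr S(Y\wedge\af_+,X)$ induces a bijection on $[T,-]$ for all pointed
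simplicial sets $T$, so it is a homotopy equivalence. It follows that $S(-,X)$
takes $\af$-homotopic maps to homotopic maps. The homotheties of
$\Delta^n\cong{\bf A}^n$ show that evaluation at the origin is an
$\af$-homotopy inverse to $A\sr C_n(A)$. So each $S(C_n(A),X)\sr S(A,X)$ is a
weak equivalence. By \ref{model}, so is $S(Sing(A),X)\sr S(A,X)$, and we take
$\pi_0$.
\end{proof}

\subsection{End of the proof of \ref{main}}\label{end}

Put $X=K(C_*(F)[p])$. Normalizing the bisimplicial abelian presheaf
$C_\bullet(K(F[p]))$ in the direction of $K$ leaves $C_n(F)$ in bidegree
$(n,p)$ and zero elsewhere. By the Eilenberg--Zilber theorem, $Sing(K(F[p]))$
is thus naturally isomorphic to $X$ in $\Ho$. By \ref{sing}, $K(F[p])\cong X$
in $\HoA$.

By \ref{local} the functor $Hom_{\Ho}(-,X)$ factors through $\HoA$. We get a
natural map $f\mapsto f^*(Id_X)$ from $Hom_{\HoA}(Y,X)$ to $Hom_{\Ho}(Y,X)$. It
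is inverse to the localization map, because both composites are natural in $Y$
and fix $Id_X$. Hence
\begin{align*}
Hom_{\HoA}(U_+,K(F[p]))&=Hom_{\HoA}(U_+,X)\\
&=Hom_{\Ho}(U_+,X)={\bf H}^p(U_{Nis},C_*(F)).
\end{align*}

\subsection{Appendix. Generating the $\af$-equivalences}

Here the site is either $Sm/k$ or the Nisnevich site of $G$-schemes of
\cite[3.1]{VD}; the facts \ref{model} hold on any site. A class of morphisms of
pointed simplicial sheaves is {\em $\bdl$-closed} if it contains the
simplicial homotopy equivalences, has the two out of three property, and is
stable under coproducts, diagonals, and colimits of sequences whose transition
maps are termwise coprojections. The following is \cite[Theorem 3.3.3]{VD}. The
proof is the usual construction of a Bousfield localization.

\begin{proposition}
The $\af$-equivalences form the smallest $\bdl$-closed class $W$ containing the
local equivalences and the maps $(U\times\af)_+\sr U_+$.
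\end{proposition}
\begin{proof}
If $X$ is fibrant and $\af$-local, so is $X^T$ for any pointed simplicial set
$T$. Hence $f$ is an $\af$-equivalence if and only if $S(f,X)$ is a weak
equivalence for all such $X$. The functor $S(-,X)$ turns the three operations
above into products of Kan complexes, $Tot$, and limits of towers of
fibrations. These preserve weak equivalences, so $W$ consists of
$\af$-equivalences.

A homotopy colimit, like a smash product with a simplicial set, is a diagonal
of coproducts, so $W$ is stable under both. Filtered colimits and push-outs
along monomorphisms are homotopy colimits up to local equivalence. Thus the
monomorphisms in $W$ are stable under push-outs and transfinite compositions.
By two out of three, they include the push-out products of the zero sections
$U_+\sr(U\times\af)_+$ with the boundary inclusions of simplices.

Apply the small object argument to these maps and to generating trivial
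cofibrations. It gives a functorial map $Y\sr\hat Y$ in $W$, with $\hat Y$
fibrant and each $\hat Y(U\times\af)\sr\hat Y(U)$ a trivial fibration. By
adjunction $\hat Y$ is $\af$-local. If $f$ is an $\af$-equivalence, then
$\hat f$ is an $\af$-equivalence between $\af$-local objects, hence a local
equivalence. So $f$ is in $W$.
\end{proof}

\end{document}
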